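\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage{amsmath, amssymb, amsthm}

\def\F{{\mathbb F}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Threshold implementations with the minimum number of shares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\bf threshold implementation} of a permutation of $\F_2^n$ of algebraic degree $t$ needs at least $t+1$ shares. Piccione et al.\ proved that $t+2$ shares always suffice, and conjectured that $t+1$ shares never suffice for a nonlinear power permutation or for an APN permutation. We disprove both conjectures. More generally, we show that every permutation of degree $t\ge n/2+O(\sqrt{n\log n})$ has a threshold implementation with $t+1$ shares. This covers all permutations of degree $n-1$, and in particular the inverse function, as soon as $n\ge 31$. The proof uses disjoint information sets of Reed--Muller codes to turn derivatives into permutations. We also give explicit threshold implementations with $t+1$ shares, and with no extra guard bits, for layers of sufficiently many S-boxes of degree $2$ or $n-1$. Examples are the nonlinear layer of Keccak with $3$ shares and that of AES with $8$ shares.
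\end{abstract}

{\bf Keywords:} Boolean masking, threshold implementations, S-boxes, APN permutations, Reed--Muller codes, information sets

\section{Introduction}

The power consumed by a cryptographic device depends on the data it handles, and this dependence can reveal the key \cite{KJJ}. The usual protection is Boolean masking: a sensitive vector $x$ is stored as a sum $x_1+\dots+x_s$ of random shares. In hardware, glitches may make a circuit leak on all its inputs jointly. For this reason Nikova, Rechberger and Rijmen \cite{NRR,NRS} introduced {\bf threshold implementations} (TI for short). In a TI of a permutation $F$, each share of $F(x)$ is computed without access to one of the shares of $x$, and the map from input shares to output shares is a bijection. The first condition gives first order security in the presence of glitches. The second, called {\bf uniformity}, allows the output to be used in the next round without fresh randomness. It is the difficult one to achieve.

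The cost of a TI grows with the number of shares, and a permutation of algebraic degree $t$ needs at least $t+1$ of them. The basic question is when this bound is attained. Bilgin et al.\ \cite{B+} studied the S-boxes on three and four bits, and showed that it is not always attained. The positive results known to us concern either small S-boxes or permutations designed for the purpose, such as Feistel-like constructions and the recent family of Li and Tang \cite{LT}. There are two general methods. Daemen's {\bf changing of the guards} \cite{D} shares a layer of S-boxes with $t+1$ shares, but it enlarges the state by extra guard bits. Piccione et al.\ \cite{P+} construct a TI with $t+2$ shares for every permutation. They conjectured that, for the two classes of most interest in cryptography, this cannot be improved:
\begin{itemize}
\item no power permutation of degree $t\ge2$ has a TI with $t+1$ shares;
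\item no APN permutation of degree $t$ has a TI with $t+1$ shares.
\end{itemize}

We show here that a high degree alone guarantees an optimal TI. Every permutation of $\F_2^n$ of degree
$$t\ \ge\ \frac n2+\sqrt{\frac n2\ln (4n)}+\sqrt{2n}+1$$
has a TI with $t+1$ shares. So does every permutation of degree $n-1$, the typical degree of a permutation, when $n\ge31$. The inverse function on $\F_{2^{31}}$ is therefore a counterexample to both conjectures. For the S-box sizes used in practice we obtain a result on whole layers. A layer of at least $2n+2$ quadratic S-boxes, or of at least $n-1$ S-boxes of degree $n-1\ge 3$, has a TI with $t+1$ shares and no enlargement of the state. To our knowledge this was not known for Keccak or for AES. The case of a single AES S-box is not decided by our results.

Like \cite{P+}, we start from an expansion of $F(x_1+\dots+x_s)$ in higher order derivatives. As in \cite{D,P+}, we add input shares to output shares so that the input can be recovered one share at a time. In those papers the recovery is started by the extra guards or by the extra share. Our substitute is the observation that the derivatives depend on $x_k$ only modulo the span of $x_1,\dots,x_{k-1}$. If the $k$th output share is made injective on this quotient, then $k-1$ of its bits are free to carry other data, and about $\sqrt{2n}$ output shares can carry a full input share. Injectivity is obtained by corrections of low degree. To find them we need disjoint information sets in a Reed--Muller code. We take these among consecutive positions of a cyclic code, as is done for complementary information set codes in \cite{CGKS}.

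Section II fixes the notation. Section III finds permutations in cosets of Reed--Muller codes. Section IV treats permutations of high degree and disproves the two conjectures. Section V treats S-box layers, and Section VI lists the cases that remain open.

\section{Notation and definitions}

\subsection{Boolean functions}
Throughout, $V=\F_2^n$ with $n\ge2$. The {\bf degree} of a vectorial Boolean function is the largest degree of the algebraic normal forms of its coordinates. A function on $\F_2^u$ has degree at most $u-1$ if and only if its values sum to zero. In particular, a permutation of $\F_2^u$ has degree at most $u-1$ when $u\ge2$.

The {\bf derivative} of $G$ in the direction $a$ is $D_aG(v)=G(v+a)+G(v)$. A function has degree less than $k$ if and only if all its derivatives of order $k$ vanish. We have
\begin{equation}\label{der}
D_{a_1}\cdots D_{a_k}G(v)=
\begin{cases}
\sum_{a\in\langle a_1,\dots,a_k\rangle}G(v+a)&\text{if $a_1,\dots,a_k$ are independent,}\\
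0&\text{otherwise.}
\end{cases}
\end{equation}
For a subspace $K$, we call $G$ {\bf $K$-invariant} if $G(v+a)=G(v)$ for all $v$ and all $a\in K$.

A {\bf power permutation} is a permutation $x\mapsto x^d$ of $\F_{2^n}$. A function $F:V\to V$ is {\bf APN} if $D_aF$ is two-to-one for every $a\ne0$. The {\bf inverse function} $x\mapsto x^{2^n-2}$ is a power permutation of degree $n-1$, and it is APN for odd $n$ \cite{N}.

\subsection{Threshold implementations}
Let $F$ be a permutation of $V$. A {\bf TI of $F$ with $s$ shares} is a map $(x_1,\dots,x_s)\mapsto(y_1,\dots,y_s)$ from $V^s$ to $V^s$ which is
\begin{itemize}
\item {\bf correct}: $y_1+\dots+y_s=F(x_1+\dots+x_s)$;
\item {\bf non-complete}: $y_k$ does not depend on $x_k$, for each $k$;
\item {\bf uniform}: the map is a bijection.
\end{itemize}
Differentiating the first identity once with respect to each share shows that $s>\deg F$. We write $x=x_1+\dots+x_s$ for the {\bf secret}. For a correct map, the output determines the secret by $x=F^{-1}(y_1+\dots+y_s)$. We always prove uniformity by recovering the input shares from the output shares and the secret.

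\subsection{Reed--Muller codes}
The code $RM(c,u)$ consists of the Boolean functions of degree at most $c$ on $\F_2^u$. For $0\le c<u$ its dual is $RM(u-c-1,u)$, which has dimension
$$r(u,c)=\sum_{i>c}\binom ui .$$
Puncturing this dual at the position $0$, and ordering the other positions as the powers of a primitive element of $\F_{2^u}$, gives a cyclic code of the same dimension \cite[Chap.~13]{MS}. An {\bf information set} of a linear code is a set of positions that indexes a basis of the column space of a generator matrix. In a cyclic code of dimension $r$, any $r$ consecutive positions form an information set.

\section{Permutations in cosets of Reed--Muller codes}

We first show that a set of positions which contains an information set, and is about twice as large, can be split into independent pairs.

\begin{lem}\label{pairs}
Let $Q$ be a set of $2r-1$ elements. Let $h_q$, $q\in Q$, be vectors that span $\F_2^r$ and have first coordinate $1$. Then $Q$ contains $r-1$ disjoint pairs $\{p,p'\}$ whose sums $h_p+h_{p'}$ form a basis of the hyperplane $E$ of vectors with first coordinate $0$.
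\end{lem}

\begin{proof}
Take disjoint pairs $\{p_i,p_i'\}$, $1\le i\le k$, with independent sums $d_i=h_{p_i}+h_{p'_i}$ and with $k$ as large as possible. Let $W=\langle d_1,\dots,d_k\rangle\subseteq E$, and suppose that $k\le r-2$. Then at least three elements of $Q$ are unused. By maximality, the vectors $h_q$ of the unused elements all lie in one coset of $W$. This coset spans a space of dimension at most $r-1$. Hence the vector of some used element, say $p_1$, lies outside it.

Three unused elements give three pairwise sums. These lie in $W$ and add up to zero, so one of them has coefficient $0$ on $d_1$. Thus there are distinct unused $q,q'$ with $h_q+h_{q'}\in\langle d_2,\dots,d_k\rangle$. Replace $\{p_1,p_1'\}$ by the two pairs $\{p_1,q\}$ and $\{p_1',q'\}$. The two new sums add up to an element of $d_1+\langle d_2,\dots,d_k\rangle$. So the span of the $k+1$ sums contains $W$. It also contains $h_{p_1}+h_q\notin W$. These sums are therefore independent, which contradicts the choice of $k$.
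\end{proof}

\begin{prop}\label{coset}
Let $1\le c\le u-2$, and suppose that
\begin{equation}\label{cond}
u\cdot r(u,c)\le 2^{u-2}.
\end{equation}
Then for every $G:\F_2^u\to\F_2^u$ of degree at most $u-1$ there is a permutation $P$ of $\F_2^u$ with $\deg(P+G)\le c$.
\end{prop}

\begin{proof}
Put $r=r(u,c)$. For $q\in\F_2^u$, let $h_q\in\F_2^r$ list the values at $q$ of the monomials of degree at most $u-c-1$, beginning with the constant $1$. A Boolean function $f$ has degree at most $c$ if and only if its syndrome $\sum_qf(q)h_q$ is zero.

By (\ref{cond}), the punctured code $RM(u-c-1,u)$ has $u$ disjoint runs $Q_1,\dots,Q_u$ of $2r-1$ consecutive positions. Each run contains an information set. Lemma \ref{pairs} gives $r-1$ disjoint pairs in each $Q_i$ whose sums form a basis of $E$.

Let $e_1,\dots,e_u$ be the unit vectors of $\F_2^u$. We next choose $u(r-1)$ disjoint pairs of values, $r-1$ of them of the form $\{v,v+e_i\}$ for each $i$. This can be done greedily. Indeed, at each step fewer than $2ur\le2^{u-1}$ values have been used, and the $2^{u-1}$ pairs of direction $e_i$ are disjoint. Let $P_0$ be any permutation which, for every $i$, maps the pairs chosen in $Q_i$ onto the chosen pairs of direction $e_i$.

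The values of $P_0+G$ sum to zero, so the syndrome of each coordinate of $P_0+G$ lies in $E$. Exchanging the two values of $P_0$ on a chosen pair $\{p,p'\}\subseteq Q_i$ adds $h_p+h_{p'}$ to the syndrome of the $i$th coordinate, and leaves the other coordinates unchanged. A suitable set of such exchanges therefore makes all $u$ syndromes zero. The resulting map $P$ is still a permutation.
\end{proof}

\begin{rem}\label{mono}
The ratio $r(u,c)/2^u$ is the probability that $u$ fair coins show more than $c$ heads, so it does not decrease with $u$. Hence, for fixed $c$, condition (\ref{cond}) for one value of $u$ implies it for all smaller values.
\end{rem}

\section{General construction for permutations of high degree}

\subsection{Expansion in derivatives}
The following identity is a form of the expansion used in \cite{P+}.

\begin{lem}\label{tele}
If $\deg G<l$, then for all $v_1,\dots,v_l$,
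$$G(v_1+\dots+v_l)=\sum_{k=1}^l\big(D_{v_1}\cdots D_{v_{k-1}}G\big)(v_{k+1}+\dots+v_l).$$
\end{lem}

\begin{proof}
Put $G_k=D_{v_1}\cdots D_{v_{k-1}}G$ and $\tau_k=v_k+\dots+v_l$, with $\tau_{l+1}=0$. Then $G_k(\tau_k)=G_k(\tau_{k+1})+G_{k+1}(\tau_{k+1})$. Sum over $k$ and use $G_{l+1}=0$.
\end{proof}

Let $F$ be a permutation of $V$ with $\deg F\le t\le n-1$, and let $s=t+1$. For $1\le k\le s$ put
$$\sigma_k=x_k+\dots+x_s,\qquad R_k=D_{x_1}\cdots D_{x_{k-1}}F,\qquad N_k=R_k(\sigma_{k+1}),$$
where $\sigma_{s+1}=0$. Then $N_k$ does not depend on $x_k$, and $N_1+\dots+N_s=F(x)$ by Lemma \ref{tele}. Note that $\sigma_{k+1}=x+x_1+\dots+x_k$.

We now isolate the part of each share on which these terms depend. For every subspace $K\subset V$ of dimension $i<n$, fix a vector $v_K\notin K$ and a linear bijection
$$(\zeta_K,\omega_K):V\to\F_2^{n-i}\times\F_2^i\qquad\text{with }\ker\zeta_K=K.$$
Put $K_0=\{0\}$. For $1\le k\le t$, writing $K=K_{k-1}$, define
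$$z_k=\zeta_K(x_k),\qquad w_k=\omega_K(x_k),\qquad
K_k=\begin{cases}K+\langle x_k\rangle&\text{if }z_k\neq0,\\ K+\langle v_K\rangle&\text{if }z_k=0.\end{cases}$$
Thus $K_k$ always has dimension $k$ and contains $x_1,\dots,x_k$. The vector $w_k$ has $k-1$ bits and depends only on $x_1,\dots,x_k$. Write $Z_k=(z_1,\dots,z_k)$.

\begin{lem}\label{flag}
For $0\le k\le t$, the subspace $K_k$ and the function $R_{k+1}$ are determined by $Z_k$, and $R_{k+1}$ is $K_k$-invariant. For $k<l\le s$ we have
\begin{equation}\label{late}
N_l=\big(D_{x_{k+1}}\cdots D_{x_{l-1}}R_{k+1}\big)(x+x_{k+1}+\dots+x_l).
\end{equation}
\end{lem}

\begin{proof}
The pair $(K_{i-1},z_i)$ determines $K_i$, so $Z_k$ determines $K_k$. If $z_1,\dots,z_k$ are all nonzero, then $x_1,\dots,x_k$ is a basis of $K_k$, and $R_{k+1}(v)=\sum_{a\in K_k}F(v+a)$ by (\ref{der}). Otherwise let $i$ be the first index with $z_i=0$. Then $x_i\in\langle x_1,\dots,x_{i-1}\rangle$, and $R_{k+1}=0$ by (\ref{der}). This proves the assertions on $R_{k+1}$. Derivatives of a $K_k$-invariant function are $K_k$-invariant, and $\sigma_{l+1}\equiv x+x_{k+1}+\dots+x_l$ modulo $K_k$. This gives (\ref{late}).
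\end{proof}

\subsection{The construction}
Let $m=m(n)$ be the least positive integer with $\binom m2\ge n$.

\begin{thm}\label{main}
Let $m<t\le n-1$, and suppose that
\begin{equation}\label{hyp}
(n-1)\cdot r(n-1,\,t-m)\le2^{n-3}.
\end{equation}
Then every permutation $F$ of $\F_2^n$ of degree at most $t$ has a TI with $t+1$ shares.
\end{thm}

\begin{proof}
Put $c=t-m$ and $s=t+1$. We add two kinds of terms to the $N_k$: corrections and guards.

{\it Corrections in the first $m$ shares.} Let $1\le k\le m$, $u=n-k+1$ and $\zeta=\zeta_{K_{k-1}}$. Write vectors of $V$ as pairs formed by their first $u$ and their last $k-1$ coordinates. By Lemma \ref{flag},
$$R_k(v)=\big(G_k(\zeta(v)),\,H_k(\zeta(v))\big),$$
where $G_k:\F_2^u\to\F_2^u$ and $H_k:\F_2^u\to\F_2^{k-1}$ are determined by $Z_{k-1}$. Composing with a linear section of $\zeta$ shows that $\deg G_k\le t-k+1\le u-1$.

For each value of $Z_{k-1}$, fix a permutation $P_k$ of $\F_2^u$ with $\deg(P_k+G_k)\le c$. For $k=1$ we take $P_1=F$. For $k\ge2$ we use Proposition \ref{coset}. It applies because $1\le c\le n-1-m\le u-2$, and because (\ref{cond}) follows from (\ref{hyp}) and Remark \ref{mono}. Define
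$$C_k(v)=\big((P_k+G_k)(\zeta(v)),\,0\big).$$
The function $C_k:V\to V$ has degree at most $c$, is $K_{k-1}$-invariant, and is determined by $Z_{k-1}$. The term $C_k(\sigma_{k+1})$ does not depend on $x_k$.

{\it Cancelling the corrections.} Define
$$J(v)=\sum_{k=1}^mC_k(x_{k+1}+\dots+x_m+v).$$
As a function of $v$, this has degree at most $c$, and it is determined by $x_1,\dots,x_m$. For $m<l\le s$ put
$$M_l=\big(D_{x_{m+1}}\cdots D_{x_{l-1}}J\big)(\sigma_{l+1}).$$
Then $M_l$ does not depend on $x_l$. There are $s-m=c+1$ such terms, so Lemma \ref{tele} gives
\begin{equation}\label{cancel}
\sum_{l=m+1}^sM_l=J(\sigma_{m+1})=\sum_{k=1}^mC_k(\sigma_{k+1}).
\end{equation}

We need a second expression for $M_l$. Put $J^*(v)=J(\sigma_{m+1}+v)$. By the invariance of the $C_k$,
$$J^*(v)=\sum_{k=1}^mC_k(\sigma_{k+1}+v)=\sum_{k=1}^mC_k(x+x_k+v).$$
In the $k$th term, $x_k$ matters only modulo $K_{k-1}$. Hence the function $J^*$ is determined by $x$ and $Z_m$. Moreover
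$$M_l=\big(D_{x_{m+1}}\cdots D_{x_{l-1}}J^*\big)(x_{m+1}+\dots+x_l).$$
Together with (\ref{late}) for $k=m$, this shows that for $m<l\le s$,
\begin{equation}\label{known}
N_l+M_l\ \text{ is determined by }\ x,\ Z_m\ \text{ and }\ x_{m+1},\dots,x_l.
\end{equation}

{\it Guards.} The string $(x_{m+1},w_1,\dots,w_m)$ has $n+\binom m2$ bits. Cut the same string in a second way,
$$(x_{m+1},w_1,\dots,w_m)=(g_1,\dots,g_m,g_*),$$
where $g_k$ has $k-1$ bits and $g_*$ has $n$ bits. The block $g_k$ ends at position $\binom k2\le n+\binom{k-1}2$. It thus lies within $(x_{m+1},w_1,\dots,w_{k-1})$, and depends only on $x_{m+1}$ and $x_1,\dots,x_{k-1}$. Since $\binom m2\ge n$, the blocks $g_1,\dots,g_m$ contain all of $x_{m+1}$, and $g_*$ depends only on $x_1,\dots,x_m$. Define $p_1,\dots,p_s\in V$ by
$$p_k=\begin{cases}(0,g_k)&\text{if }1\le k\le m,\\ x_{k+1}&\text{if }m<k<t,\\ g_*&\text{if }k=t,\\ p_1+\dots+p_t&\text{if }k=s.\end{cases}$$
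Since $m<t$, none of $p_1,\dots,p_t$ involves $x_s$. So $p_k$ does not depend on $x_k$, for any $k$.

{\it The implementation.} Put
$$y_k=\begin{cases}N_k+C_k(\sigma_{k+1})+p_k&\text{if }k\le m,\\ N_k+M_k+p_k&\text{if }k>m.\end{cases}$$
We have seen that no term of $y_k$ depends on $x_k$. The guards sum to zero, and so do the corrections by (\ref{cancel}). The map is therefore non-complete and correct.

It remains to recover the input from $y_1,\dots,y_s$ and $x$. Let $k\le m$ and suppose that $Z_{k-1}$ is known. Then $\zeta=\zeta_{K_{k-1}}$, $P_k$ and $H_k$ are known, and
$$y_k=\big(P_k(\xi),\,H_k(\xi)+g_k\big),\qquad\text{where }\xi=\zeta(\sigma_{k+1})=\zeta(x)+z_k.$$
As $P_k$ is a permutation, we obtain $\xi$, and then $z_k$ and $g_k$. After $m$ steps we know $Z_m$ and $g_1,\dots,g_m$, and hence $x_{m+1}$.

Now let $m<l\le t$ and suppose that $x_{m+1},\dots,x_l$ are known. By (\ref{known}), the output $y_l$ reveals $p_l$. This is $x_{l+1}$ if $l<t$, and $g_*$ if $l=t$. We thus obtain $x_{m+1},\dots,x_t$ and the whole string $(g_1,\dots,g_m,g_*)$, which contains $w_1,\dots,w_m$. For $k\le m$, the triple $(K_{k-1},z_k,w_k)$ determines $x_k$. Finally $x_s=x+x_1+\dots+x_t$. The map is injective, and hence uniform.
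\end{proof}

\subsection{Explicit ranges}

\begin{cor}\label{half}
Every permutation of $\F_2^n$ of degree
$$t\ \ge\ \frac n2+\sqrt{\frac n2\ln (4n)}+\sqrt{2n}+1$$
has a TI with $t+1$ shares.
\end{cor}

\begin{proof}
By minimality, $(m-2)^2\le(m-1)(m-2)<2n$, so $m<\sqrt{2n}+2$. Put $c=t-m$ and $u=n-1$. Then
$$c+1>\frac n2+\sqrt{\frac n2\ln(4n)}>\frac u2+\lambda,\qquad\text{where }\lambda=\sqrt{\frac u2\ln(4u)}.$$
In particular $c\ge1$. By Hoeffding's inequality \cite{H}, $u$ fair coins show at least $u/2+\lambda$ heads with probability at most $e^{-2\lambda^2/u}=1/(4u)$. This gives (\ref{hyp}).
\end{proof}

\begin{cor}\label{top}
For $n\ge31$, every permutation of $\F_2^n$ has a TI with $n$ shares.
\end{cor}

\begin{proof}
We apply Theorem \ref{main} with $t=n-1$. The inequality in Corollary \ref{half}, which implies the hypotheses of that theorem, becomes
$$\frac{\sqrt n}2-\frac2{\sqrt n}-\sqrt{\tfrac12\ln(4n)}\ \ge\ \sqrt2 .$$
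The left side is increasing and exceeds $1.48$ at $n=46$. This settles $n\ge46$.

We have $m=9$ for $31\le n\le36$, and $m=10$ for $37\le n\le45$. With $u=n-1$, condition (\ref{hyp}) reads $f_m(u)\le1$, where
$$f_m(u)=\frac{u}{2^{u-2}}\sum_{i<m}\binom ui .$$
Comparing the sums term by term gives
$$\frac{f_m(u+1)}{f_m(u)}\le\frac{(u+1)^2}{2u(u+2-m)}<1\qquad(u\ge30,\ m\le10).$$
So it suffices to check $f_9(30)$ and $f_{10}(36)$. We have
\begin{align*}
30\sum_{i\le8}\binom{30}i&=30\cdot8\,656\,937=259\,708\,110<2^{28},\\
36\sum_{i\le9}\binom{36}i&=36\cdot135\,142\,796=4\,865\,140\,656<2^{34}.\qedhere
\end{align*}
\end{proof}

\begin{ex}
For every $n\ge31$, the inverse function on $\F_{2^n}$ is a power permutation of degree $t=n-1$ that has a TI with $t+1$ shares. For odd $n$ it is also APN. Both conjectures of \cite{P+} are therefore false.
\end{ex}

\section{S-box layers}

Let $S$ be a permutation of $V$ of degree $t\ge2$. The {\bf layer} $S^b$ is the permutation $(x^1,\dots,x^b)\mapsto(S(x^1),\dots,S(x^b))$ of $V^b$. It has degree $t$. In a TI of the layer, the $k$th output share of each box must be independent of the $k$th input shares of {\it all} the boxes. The constructions of this section do not use Proposition \ref{coset}. They start instead from one free output bit in each box.

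The derivative $D_{a_1}\cdots D_{a_t}S$ is a constant, which we denote by $T(a_1,\dots,a_t)$. We call $S$ {\bf deficient} if, for every $a\in V$, the vectors $T(a,a_2,\dots,a_t)$ with $a_2,\dots,a_t\in V$ span a proper subspace of $V$. In that case we fix, for each $a$, a linear bijection
$$\beta_a:V\to\F_2^{n-1}\times\F_2$$
whose last coordinate vanishes on this subspace.

\begin{lem}\label{def}
Every permutation of $V$ of degree $2$ or $n-1\ge2$ is deficient.
\end{lem}

\begin{proof}
For $a=0$ all the vectors in question are zero, so let $a\neq0$. If $t=2$, the map $T(a,\cdot)$ is linear and vanishes at $a$, so its image is a proper subspace. Let $t=n-1$. By (\ref{der}), a nonzero vector $T(a,a_2,\dots,a_t)$ equals $\sum_{v\in\ker\varphi}S(v)$ for some linear form $\varphi$ with $\varphi(a)=0$. Since the values of $S$ sum to zero, this is $\sum_{v\in V}\varphi(v)S(v)$. The last expression is linear in $\varphi$, and the forms vanishing at $a$ make up a space of dimension $n-1$.
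\end{proof}

\subsection{Degree at least three}

\begin{thm}\label{layer}
If $S$ is deficient of degree $t\ge3$ and $b\ge n-1$, then $S^b$ has a TI with $t+1$ shares.
\end{thm}

\begin{proof}
Let $s=t+1$. We use the notation of Section IV-A in each box, with $F=S$ and with a superscript $j$ for the $j$th box. Thus $z_2^j$ has $n-1$ bits and $w_2^j$ has one bit. Define bits $\varepsilon^j$ and vectors $q^j\in\F_2^{n-1}$ by
$$(\varepsilon^1,\dots,\varepsilon^b,q^b)=(z_2^1,w_2^1,\dots,w_2^b),\qquad q^j=z_2^{j+1}\quad(1\le j<b),$$
where the first equality is between strings of $b+n-1$ bits. All these depend only on the first two shares of the layer. Put $y_k^j=N_k^j+p_k^j$, where
$$p_1^j=0,\qquad p_k^j=x_{k+1}^j\ \ (2\le k\le t-2),\qquad p_{t-1}^j=x_s^j,\qquad p_s^j=\beta_{x_1^j}^{-1}(q^j,\varepsilon^j),$$
and $p_t^j=\sum_{k\ne t}p_k^j$. This map is correct. Since $t\ge3$, no $p^j_k$ with $k\ne t$ involves a share of index $k$ or $t$. So the map is non-complete.

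We now recover the input. The output gives every secret $x^j$, and then $y_1^j=S(x^j+x_1^j)$ gives $x_1^j$. Since $N_s^j=T(x_1^j,\dots,x_t^j)$, the last coordinate of $\beta_{x_1^j}(y_s^j)$ is $\varepsilon^j$. As $b\ge n-1$, these bits contain $z_2^1$.

Suppose that $z_2^j$ is known, and drop the superscript $j$. By Lemma \ref{flag} we know $N_2=R_2(x+x_2)$, as well as $K_2$ and $R_3$. By (\ref{late}), for $l\ge3$ we know $N_l$ as soon as we know $x_3,\dots,x_l$. Hence $y_2,\dots,y_{t-1}$ reveal in turn $p_2,\dots,p_{t-1}$, that is, $x_3,\dots,x_{t-1}$ and $x_s$. The secret then gives $x_t$ modulo $K_2$. Because $R_3$ is $K_2$-invariant, this determines $N_s=(D_{x_3}\cdots D_{x_t}R_3)(0)$. So $y_s$ reveals $q^j$.

By induction on $j$ we obtain all the $z_2^j$, and also $q^b$. The string $(\varepsilon^1,\dots,\varepsilon^b,q^b)$ gives all the $w_2^j$. This determines every $x_2^j$, and the secrets then determine every $x_t^j$.
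\end{proof}

\begin{ex}
The nonlinear layer of AES has $n=8$, $t=7$ and $b=16$. By Lemma \ref{def} and Theorem \ref{layer} it has a TI with $8$ shares, whereas the construction of \cite{P+} uses $9$. Likewise, a layer of at least three copies of any cubic permutation of $\F_2^4$ has a TI with $4$ shares.
\end{ex}

\subsection{Degree two}
The preceding proof fails for $t=2$, since the guard $p_t^j$ would involve the second shares. We get around this by ordering the shares differently in different boxes.

\begin{thm}\label{quad}
If $S$ has degree $2$ and $b\ge2n+2$, then $S^b$ has a TI with $3$ shares.
\end{thm}

\begin{proof}
Here $T$ is bilinear and $T(a,a)=0$. Each box is given a {\it type} $i\in\{1,2,3\}$ and a guard $p\in V$, which is a function of the $i$th share of the layer only. Let $(i,j,k)$ be the cyclic shift of $(1,2,3)$ that starts with $i$. The outputs of the box are
$$y_i=S(x_j+x_k),\qquad y_j=S(x_i+x_k)+S(x_k)+p,\qquad y_k=T(x_i,x_j)+p.$$
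For any such guards this map is non-complete, and it is correct by Lemma \ref{tele}.

The outputs of a box of type $i$ reveal $x$ and $x_j+x_k$, and hence $x_i$. By bilinearity they reveal both $T(x_i,x_j)+p$ and $T(x_i,x_k)+p$. Any bit of $x_j$ determines the same bit of $x_k$, and conversely. We call the box {\it solved} once $x_j$ or $x_k$ is known. All its shares, and its guard, are then known.

Let $h=b-n-2\ge n$. Name the boxes $A,A',U_1,\dots,U_n,W_1,\dots,W_h$, and write $x_i(X)$ and $p(X)$ for the shares and the guard of a box $X$. The box $A$ has type $1$, the box $A'$ has type $2$, and the $U_l$ have type $3$. The boxes $W_1,\dots,W_n$ have type $1$, and $W_{n+1},\dots,W_h$ have types $2,1,2,\dots$ alternately. Let $\varepsilon_l$ be the $l$th bit of $x_3(A)+x_3(A')$. Let $q_l$ consist of the first $n-1$ bits of $x_3(W_l)$. Let $\theta\in V$ list the last bits of $x_2(W_1),\dots,x_2(W_n)$. The guards are
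\begin{align*}
p(A)&=T\big(x_1(A),x_1(A')\big)+x_1(U_1),\\
p(A')&=T\big(x_2(A'),x_2(A)\big)+\theta,\\
p(U_l)&=\beta_{x_3(U_l)}^{-1}(q_l,\varepsilon_l)&&(1\le l\le n),\\
p(W_l)&=x_1(U_{l+1})&&(1\le l<n),\\
p(W_l)&=x_i(W_{l+1})&&(n\le l<h,\ \text{$i$ the type of $W_l$}).
\end{align*}
Finally, $p(W_h)=x_1(A')$ if $W_h$ has type $1$, and $p(W_h)=x_2(A)$ if it has type $2$. Each guard involves only shares whose index is the type of its box, as required.

We show that all the boxes can be solved. Applying the last coordinate of $\beta_{x_3(U_l)}$ to $T(x_3(U_l),x_1(U_l))+p(U_l)$ gives $\varepsilon_l$. So we know $x_3(A)+x_3(A')$, and hence
$$\xi=x_2(A)+x_1(A').$$
The boxes $A$ and $A'$ reveal
\begin{align*}
T\big(x_1(A),x_2(A)\big)+p(A)&=T\big(x_1(A),\xi\big)+x_1(U_1),\\
T\big(x_2(A'),x_1(A')\big)+p(A')&=T\big(x_2(A'),\xi\big)+\theta .
\end{align*}
The first terms on the right are known. Hence $\theta$ is known and $U_1$ is solved.

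If $U_l$ is solved, its guard gives $q_l$, which together with the $l$th bit of $\theta$ solves $W_l$. For $l<n$, the guard of $W_l$ then solves $U_{l+1}$. Thus $U_1,W_1,\dots,U_n,W_n$ are solved in this order. They are followed by $W_{n+1},\dots,W_h$, since consecutive boxes from $W_n$ onward have different types. The guard of $W_h$ gives one of the two summands of $\xi$, and $\xi$ gives the other. This solves $A$ and $A'$.
\end{proof}

\begin{ex}
The nonlinear layer $\chi$ of Keccak-$f[1600]$ consists of $320$ copies of a quadratic permutation of $\F_2^5$. By Theorem \ref{quad} it has a TI with $3$ shares, which is a permutation of exactly $3\cdot1600$ bits. The extra guard bits of \cite{D} are not needed.
\end{ex}

\section{Conclusion and Open Problems}
We have determined the minimum number of shares in a TI of any permutation whose degree $t$ exceeds $n/2$ by a margin of order $\sqrt{n\log n}$: it is $t+1$. This disproves the conjectures on power permutations and on APN permutations. The minimum is also $t+1$ for long enough layers of S-boxes of degree $2$ or $n-1$, which include all nonlinear bijective S-boxes on three or four bits.

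Our results concern the number of shares and not the circuit size. The corrections in Theorem \ref{main} are defined by tables, and it would be useful to have algebraic expressions for them in the case of the inverse function. Corollary \ref{top} leaves out $n\le30$. In particular, we do not know whether a single AES S-box has a TI with $8$ shares. The conjectures of \cite{P+} may still be true in low degree, for instance for quadratic APN permutations. Finally, does Theorem \ref{layer} hold, for large $b$, without the assumption that $S$ is deficient?

\end{document}
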